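\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbf R}
\newcommand{\cC}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{A blow-up criterion for the two-dimensional ideal MHD equations in terms of one Els\"asser vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a finite energy $C^{1,\gamma}$ solution of the ideal MHD equations in the plane stays regular as long as one of the two scalars $\curl(u+b)$, $\curl(u-b)$ belongs to $L^1_tL^\infty_x$, or merely to $L^1_tB^0_{\infty,\infty}$. Nothing is assumed about the other scalar, or about the size or the zeros of the magnetic field. This removes half of the hypothesis of the Caflisch--Klapper--Steele criterion, and settles in dimension two a conjecture of Cobb and Fanelli.
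\end{abstract}

\section{Introduction}

We study the breakdown of classical solutions of the ideal incompressible MHD equations in $\R^2$:
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\pa_tu+u\cdot\na u+\na\pi=b\cdot\na b,\\
&\pa_tb+u\cdot\na b=b\cdot\na u,\\
&\dv u=\dv b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{aligned}\right.
\end{equation}
Here $u$ is the velocity, $b$ is the magnetic field and $\pi$ is the total pressure. Our solutions have finite energy, and $\pi=(-\Delta)^{-1}\pa_i\pa_l(u_iu_l-b_ib_l)$. The vorticity and the current are $\omega=\curl u=\pa_1u_2-\pa_2u_1$ and $j=\curl b$.

Regular data generate a unique regular solution for a short time. For the Euler equations, Beale, Kato and Majda \cite{BKM} showed that the vorticity decides whether this solution can be continued. The corresponding result for \eqref{mhd} is due to Caflisch, Klapper and Steele \cite{CKS}: there is no singularity at time $T$ if
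\begin{equation}\label{cks}
\int_0^T\big(\|\omega\|_\infty+\|j\|_\infty\big)\,dt<\infty .
\end{equation}
The norms in \eqref{cks} were weakened by Cannone, Chen and Miao \cite{CCM}. Chen, Miao and Zhang \cite{CMZ} obtained the criterion with $\dot F^0_{\infty,\infty}=\dot B^0_{\infty,\infty}$ in place of $L^\infty$ for solutions in Triebel--Lizorkin spaces. All these results need both $\omega$ and $j$. In the plane, particular scenarios of collapse at a zero of $b$ were examined by Klapper \cite{Kla} and by C\'ordoba and Marliani \cite{CM}.

In terms of the Els\"asser fields $v=u+b$ and $w=u-b$, the system reads
\begin{equation}\label{els}
\pa_tv+w\cdot\na v+\na\pi=0,\qquad \pa_tw+v\cdot\na w+\na\pi=0,\qquad \dv v=\dv w=0,
\end{equation}
and \eqref{cks} is a condition on the two Els\"asser vorticities $\omega^\pm=\omega\pm j$. Since each field solves a linear equation once the other is known, one may hope that a single one of them is enough. Cobb and Fanelli \cite{CF2} proved this in every dimension under the stronger assumption
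\begin{equation}\label{cf}
\int_0^T\|\omega^-\|_{B^0_{\infty,1}}\,dt<\infty ,
\end{equation}
or the same assumption on $\omega^+$. They conjectured \cite[Remark 3.4]{CF2} that, for solutions in $B^s_{\infty,q}$ with $s>1$, the space $B^0_{\infty,1}$ can be replaced by $L^\infty$.

The usual logarithmic interpolation does not give this improvement. Let $\mathcal N$ be a subcritical norm of the solution, and suppose that $\int\|\omega^-\|_\infty dt\le\eta$ on a short interval. Then the integral in \eqref{cf} is of size $\eta\log\mathcal N$, and the linear equation for $v$ yields only $\|\na v\|_\infty\lesssim\mathcal N^{C\eta}$. The resulting inequality $\frac d{dt}\log\mathcal N\lesssim\mathcal N^{C\eta}$ allows blow-up, however small $\eta$ is.

Our aim is to prove the conjecture in the plane. Instead of recovering $\na v$ from $\omega^+$ by a singular integral, we use a frame attached to the magnetic field. Where $b\ne0$, this gives the pointwise inequalities
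\begin{equation}\label{frame}
|\na v|\le C\Big(|\omega^+|+\frac{|b\cdot\na v|}{|b|}\Big),\qquad
\Big|(\pa_t+w\cdot\na)\frac{\omega^+}{|b|}\Big|\le C\,\frac{|b\cdot\na v|}{|b|^2}\,|\na w| .
\end{equation}
As in Chemin's work on vortex patches \cite{Che}, it is therefore enough to control a tangential derivative. The two transport operators in \eqref{els} commute, and this leads to a H\"older bound for $b\cdot\na v$ although $w$ is only log-Lipschitz.

The main difficulty is that \eqref{frame} degenerates at the zeros of $b$, which may form a complicated set. Near a point where $b$ is small we compare the solution with its best affine approximation, by means of a weighted $L^2$ norm of Campanato type \cite{Cam}. Every cubic term in this estimate contains the field $w$. The only other quantity which enters is the matrix of the affine part of $b$, and two almost conserved quantities bound it in terms of $w$.

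Our result is the following.

\begin{Theorem}\label{main}
{\bf (i) A priori bound.} Let $0<\gamma<1$ and $T<\infty$, and let $(u,b)\in C([0,T);L^2\cap C^{1,\gamma}(\R^2))$ be a solution of \eqref{mhd}. If
\begin{equation}\label{hyp}
\int_0^T\|\omega-j\|_{B^0_{\infty,\infty}}\,dt<\infty
\qquad\text{or}\qquad
\int_0^T\|\omega+j\|_{B^0_{\infty,\infty}}\,dt<\infty,
\end{equation}
then $\sup_{t<T}\|(u,b)(t)\|_{C^{1,\gamma}}<\infty$.

{\bf (ii) Blow-up criterion.} Let $u_0,b_0\in L^2\cap B^s_{\infty,q}(\R^2)$ be divergence free, with $s>1$ and $1\le q\le\infty$. If the maximal time of existence $T^*$ in this space is finite, then both
\[
\int_0^{T^*}\|\omega+j\|_{B^0_{\infty,\infty}}\,dt=\infty
\qquad\text{and}\qquad
\int_0^{T^*}\|\omega-j\|_{B^0_{\infty,\infty}}\,dt=\infty .
\]
\end{Theorem}

\begin{Remark}
The energy controls the low frequencies, so the theorem also holds with $L^\infty$, $BMO$ or $\dot B^0_{\infty,\infty}$ in place of $B^0_{\infty,\infty}$. Combined with the criteria of \cite{CKS,CMZ}, part (i) gives the same continuation criterion for solutions in $H^s$, $s>2$, and in $L^2\cap F^s_{p,q}$, $s>1+2/p$, $1<p,q<\infty$.
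\end{Remark}

\begin{Remark}
The conjecture in \cite{CF2} is stated for all $d\ge2$, and we prove it only for $d=2$. The dimension is used in \eqref{frame} and in the algebra of $2\times2$ matrices in Step 4 below. We make no claim for $d\ge3$, or for data which lie only in the critical space $B^1_{\infty,1}$.
\end{Remark}

\noindent{\bf Notation:} We write $\|\cdot\|_p$ for the $L^p(\R^2)$ norm and $B_R=\{|x|<R\}$. Repeated indices $i,l$ are summed. The matrix $\na z$ has entries $(\na z)_{il}=\pa_lz_i$. For a $2\times2$ matrix $M$ we put $\rot M=M_{21}-M_{12}$, so that $\curl z=\rot\na z$, and $|M|$ is the Euclidean norm.

\section{Preliminaries}

Let $\Delta_k$ ($k\ge-1$) and $S_k$ ($k\ge0$) be the inhomogeneous Littlewood--Paley operators, as in \cite[Chapter 2]{BCD}. For $k\ge0$ they are convolutions with $h_k=2^{2k}h(2^k\cdot)$ and $2^{2k}\tilde h(2^k\cdot)$, where $h,\tilde h$ are Schwartz functions. The operator $S_k$ leaves affine functions unchanged. We set
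\[
\|g\|_{B^\sigma_{\infty,\infty}}=\sup_{k\ge-1}2^{k\sigma}\|\Delta_kg\|_\infty,
\]
and abbreviate $\cC^\sigma=B^\sigma_{\infty,\infty}$ when $\sigma$ is not an integer. For $\sigma>0$ this is the usual H\"older space.

If $\|w\|_{B^1_{\infty,\infty}}\le f$, Bernstein's inequality gives, for all $k\ge0$,
\begin{equation}\label{zyg}
\|w-S_kw\|_\infty\le Cf2^{-k},\qquad \|\na S_kw\|_\infty\le Cf(k+2),\qquad \|\na^2S_kw\|_\infty\le Cf2^k,
\end{equation}
and consequently
\begin{equation}\label{ll}
|w(x)-w(x')|\le Cf\,(k+2)\big(|x-x'|+2^{-k}\big).
\end{equation}

\begin{Lemma}\label{prod}
Let $\sigma_1,\sigma_2\in(0,1)$ with $\sigma_1+\sigma_2>1$. If $z\in C^{1,\gamma}$ is a divergence free vector field and $g\in C^{1,\gamma}$, then
\[
\|\pa_iz\cdot\na g\|_{\cC^{\sigma_1+\sigma_2-2}}\le C\|z\|_{\cC^{\sigma_1}}\|g\|_{\cC^{\sigma_2}} .
\]
\end{Lemma}

\noindent{\it Proof.} Since $\dv z=0$, Bony's decomposition reads
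\[
\pa_iz\cdot\na g=T_{\pa_iz_l}\pa_lg+T_{\pa_lg}\pa_iz_l+\pa_lR(\pa_iz_l,g).
\]
In each paraproduct the low frequency factor has negative regularity. In the remainder the two regularities add up to $\sigma_1+\sigma_2-1>0$. The estimate thus follows from the continuity properties of $T$ and $R$, see \cite[Section 2.8]{BCD}. \qed

We shall need a weighted H\"older norm, which is a variant of Bony's two-microlocal norms \cite{Bon}. Given a centre $x_0\in\R^2$ and $\delta>0$, put
\[
\mu_k(x)=2^{-k}+\delta+|x-x_0|,\qquad
\|g\|_{\sigma,\theta}=\sup_{k\ge-1}2^{k\sigma}\big\|\mu_k^{-\theta}\Delta_kg\big\|_\infty\quad(0\le\theta\le1).
\]
No constant below depends on $x_0$ or $\delta$. Clearly
\begin{equation}\label{emb}
\|g\|_{\sigma,\theta}\le\|g\|_{B^{\sigma+\theta}_{\infty,\infty}},
\end{equation}
with equality when $\theta=0$. Since $\mu_k(x+\xi)\le(1+2^k|\xi|)\mu_k(x)$, a pointwise bound by $\mu_k^\theta$ is preserved, up to a constant, by convolution with a Schwartz kernel rescaled to length $2^{-k}$.

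\begin{Lemma}\label{incr}
Let $\ep>0$, $\sigma\ge\ep$, $\theta\ge0$ and $\sigma+\theta\le1-\ep$. Then, with $C=C(\ep)$,
\[
|g(x+\xi)-g(x)|\le C\|g\|_{\sigma,\theta}\,|\xi|^\sigma\big(|\xi|+\delta+|x-x_0|\big)^\theta .
\]
\end{Lemma}

\noindent{\it Proof.} Let $\|g\|_{\sigma,\theta}=1$ and $d=|\xi|+\delta+|x-x_0|$. If $2^k|\xi|\ge1$, then $\mu_k\le2d$ on the segment $[x,x+\xi]$, and the increment of $\Delta_kg$ is at most $C2^{-k\sigma}d^\theta$. If $2^k|\xi|<1$, then $\mu_k\le2d/(2^k|\xi|)$ on this segment. As $|\na\Delta_kg|\le C2^{k(1-\sigma)}\mu_k^\theta$, the increment is at most $C(2^k|\xi|)^{1-\sigma-\theta}|\xi|^\sigma d^\theta$. We conclude by summing the two geometric series. \qed

The next statement is a losing estimate in the sense of Bahouri and Chemin \cite{BC}. Estimates of this kind were applied to MHD in \cite{CCM}.

\begin{Proposition}\label{losing}
For each $\ep>0$ there are $\eta,C>0$ with the following property. Let $\sigma\ge2\ep$, $\theta\ge0$ and $\sigma+\theta\le1-\ep$. Let $w\in C([0,T);C^{1,\gamma})$ be divergence free, with
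\[
\|w(t)\|_{B^1_{\infty,\infty}}\le f(t),\qquad \int_0^Tf\,dt\le\eta .
\]
Fix $\delta>0$ and a trajectory $x(t)$ of $w$, and centre the weighted norms at time $t$ at $x(t)$. Suppose that a vector field $z\in C([0,T);\cC^\sigma)$ solves
\[
\pa_t\curl z+\curl(w\cdot\na z)=g
\]
in the sense of distributions, and that for all $t<T$
\[
\|z(0)\|_{\sigma,\theta}+\|\Delta_{-1}z(t)\|_\infty+\|\dv z(t)\|_{\cC^{\sigma+\theta-1}}\le N,
\qquad \|g(t)\|_{\cC^{\sigma+\theta-1}}\le Nf(t).
\]
Then $\|z(t)\|_{\sigma-\ep,\theta}\le CN$ for all $t<T$.
\end{Proposition}

For the pressure we use a weighted elliptic estimate of a classical type, compare \cite{McO}.

\begin{Proposition}\label{press}
Let $0<\alpha<1$, $\rho>0$ and $\jx=(\rho^2+|x|^2)^{1/2}$. Suppose that $\Pi$ and $G=(G_{il})$ belong to $L^2(\jx^{-6-2\alpha}dx)$ and that $\Delta\Pi+\pa_i\pa_lG_{il}$ is constant. Then there is a polynomial $P$ of degree at most two such that
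\[
\int|\Pi-P|^2\jx^{-6-2\alpha}dx\le C(\alpha)\int|G|^2\jx^{-6-2\alpha}dx .
\]
\end{Proposition}

Both propositions are proved in the Appendix. Finally we recall the local theory.

\begin{Proposition}\label{lwp}{\rm(\cite[Theorems 2.1 and 2.4]{CF1})}
Let $s>1$ and $1\le q\le\infty$. For divergence free data in $L^2\cap B^s_{\infty,q}$, system \eqref{mhd} has a unique local solution, which is continuous in time with values in $L^2$ and locally bounded in time with values in $B^s_{\infty,q}$. It extends with the same regularity beyond any finite time $T$ such that $\int_0^T(\|\na u\|_\infty+\|\na b\|_\infty)dt<\infty$.
\end{Proposition}

\section{The proof of Theorem \ref{main}}

The proof consists of six steps.

\medskip
{\bf Step 1.} Reductions and the two flows.

The change $b\to-b$ preserves \eqref{mhd} and exchanges $v$ and $w$. We may therefore assume the first condition in \eqref{hyp}. For $t<T$ we have $\pi\in C^{2,\gamma}$, and $v,w$ are $C^1$ in $(t,x)$. The norms $\|v\|_2$ and $\|w\|_2$ are conserved. Put
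\[
D_w=\pa_t+w\cdot\na,\qquad D_v=\pa_t+v\cdot\na .
\]
For traceless $2\times2$ matrices $M,M'$, the matrix $MM'+M'M$ is a multiple of the identity. Hence the curl of \eqref{els} is
\begin{equation}\label{vort}
D_w\omega^+=-Q,\qquad D_v\omega^-=Q,\qquad
Q=\rot(\na v\,\na w)=\pa_1w\cdot\na v_2-\pa_2w\cdot\na v_1 .
\end{equation}
Let $\mathcal N=e+\|(v,w)\|_2+\|(\omega^+,\omega^-)\|_{\cC^\gamma}$. This quantity controls $\|(v,w)\|_{C^{1,\gamma}}$, so that $\|Q\|_{\cC^\gamma}\le C(\|\na v\|_\infty+\|\na w\|_\infty)\mathcal N$. The standard transport estimate in $\cC^\gamma$ gives
\begin{equation}\label{std}
\mathcal N(t)\le C\mathcal N(0)\exp\Big(C\int_0^t\big(\|\na v\|_\infty+\|\na w\|_\infty\big)dt'\Big).
\end{equation}
It thus suffices to bound the last integral. In doing so we may decrease $\gamma$, and we assume that $\gamma\le\frac12$. We fix
\begin{equation}\label{par}
\alpha=\frac\gamma2,\qquad \kappa=\frac{\alpha}{16},\qquad \ep=\frac{\kappa\gamma}{12}.
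\end{equation}

The function
\[
f(t)=1+\|w(t)\|_{B^1_{\infty,\infty}}\le C\big(1+\|w(t)\|_2+\|\omega^-(t)\|_{B^0_{\infty,\infty}}\big)
\]
is integrable on $(0,T)$. After moving the origin of time towards $T$, we may assume that
\[
\int_0^Tf\,dt\le\eta\le1,
\]
where $\eta$ is a small constant depending only on $\gamma$. In particular $T\le1$. From now on $C$ depends only on $\gamma$, while $C_0$ and $c_0>0$ may also depend on the $L^2\cap C^{1,\gamma}$ norm of the data at the new initial time. \emph{They do not depend on $t<T$, or on the parameters $a$ and $\rho$ introduced below.}

Let $X_t$ and $Z_t$ be the flows of $w$ and $v$. For fixed $t$, let $\tau\mapsto\Phi^t_\tau$ be the flow of the autonomous field $b(t,\cdot)$. All these maps preserve area. The induction equation can be written as
\begin{equation}\label{ind}
D_wb=b\cdot\na w .
\end{equation}
It gives the classical frozen-in law $b(t,X_t(a))=\na X_t(a)\,b_0(a)$. Since $v=w+2b$, we deduce that
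\begin{equation}\label{flows}
X_t\circ\Phi^0_\tau=\Phi^t_\tau\circ X_t,\qquad Z_t=X_t\circ\Phi^0_{2t}.
\end{equation}
By \eqref{ll} with $2^{-k}$ comparable to $|x-x'|$, Gronwall's lemma and the smallness of $\eta$,
\begin{equation}\label{XH}
|X_t^{\pm1}(x)-X_t^{\pm1}(x')|\le C|x-x'|^{3/4}\qquad(|x-x'|\le1).
\end{equation}
The map $Z_{t,t'}=Z_t\circ Z_{t'}^{-1}$ equals $X_t\circ\Phi^0_{2(t-t')}\circ X_{t'}^{-1}$, and $b_0$ is Lipschitz. Therefore
\begin{equation}\label{ZH}
|Z_{t,t'}(x)-Z_{t,t'}(x')|\le C_0|x-x'|^{1/2}\qquad(|x-x'|\le1).
\end{equation}

\medskip
{\bf Step 2.} H\"older bounds for $v$, $w$ and $\na\pi$.

We claim that
\begin{equation}\label{hold}
\|v(t)\|_{\cC^{1-2\ep}}+\|w(t)\|_{\cC^{1-6\ep}}+\|\na\pi(t)\|_{\cC^{1-8\ep}}\le C_0 .
\end{equation}
The bound for $v$ is Proposition \ref{losing} with $z=v$, $g=0$, $\sigma=1-\ep$ and $\theta=0$. Together with Lemma \ref{prod} it gives
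\begin{equation}\label{Qneg}
\|Q\|_{\cC^{-3\ep}}\le C\|w\|_{\cC^{1-\ep}}\|v\|_{\cC^{1-2\ep}}\le C_0f .
\end{equation}

To bound $w$ uniformly in time, we integrate the equation for $\omega^-$ along $Z_t$. For $k\ge0$ and $x\in\R^2$,
\begin{equation}\label{duh}
|\Delta_k\omega^-(t,x)|\le C\|\omega^-(0)\|_\infty+\int_0^t\Big|\int Q(t',y)\,\psi(y)\,dy\Big|\,dt',
\qquad \psi(y)=h_k\big(x-Z_{t,t'}(y)\big).
\end{equation}
Since $Z_{t,t'}$ preserves area, $\|\psi\|_1\le C$. If $|\xi|\le2^{-2k}$, then \eqref{ZH} and the mean value theorem yield
\[
|\psi(y+\xi)-\psi(y)|\le C_0|\xi|^{1/2}\,2^{3k}\big(1+2^k|x-Z_{t,t'}(y)|\big)^{-3}.
\]
Thus $\|\psi(\cdot+\xi)-\psi\|_1\le C_02^k|\xi|^{1/2}$ for all $\xi$, and so $\|\Delta_n\psi\|_1\le C_0\min(1,2^{k-n/2})$. By \eqref{Qneg} and duality,
\[
\Big|\int Q\psi\,dy\Big|\le C_0f\sum_{n\ge-1}2^{3\ep n}\min(1,2^{k-n/2})\le C_0f\,2^{6\ep k}.
\]
Inserting this into \eqref{duh}, we get $\|\Delta_k\omega^-(t)\|_\infty\le C_02^{6\ep k}$. This proves the bound for $w$.

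Finally, $-\Delta\pi=\pa_iw\cdot\na v_i$ is bounded in $\cC^{-8\ep}$ by Lemma \ref{prod}, and $\|\Delta_{-1}\na\pi\|_\infty\le C\|v\|_2\|w\|_2$. This completes the proof of \eqref{hold}.

\medskip
{\bf Step 3.} Regularity of $b\cdot\na v$.

Fix $a\in\R^2$ with $b_0(a)\ne0$, and put
\[
\delta=|b_0(a)|,\qquad x(t)=X_t(a),\qquad \theta=1-\gamma-10\ep .
\]
We use the weighted norms with this $\delta$ and with centre $x(t)$. Consider the vector field
\[
Y=D_vv=2b\cdot\na v-\na\pi\in C([0,T);\cC^\gamma).
\]
For smooth $\varphi$, \eqref{els} gives
\[
D_wD_v\varphi-D_vD_w\varphi=(D_wv-D_vw)\cdot\na\varphi=0 .
\]
By approximation this holds for $\varphi\in C^1$ in the sense of distributions. Taking $\varphi=v$, we find $D_wY=-D_v\na\pi$. Hence
\[
\pa_t\curl Y+\curl(w\cdot\na Y)=\pa_2v\cdot\na\pa_1\pi-\pa_1v\cdot\na\pa_2\pi,
\qquad \dv Y=\pa_iv\cdot\na v_i .
\]
By Lemma \ref{prod} and \eqref{hold}, both right-hand sides are bounded by $C_0$ in $\cC^{-10\ep}=\cC^{\gamma+\theta-1}$. Also $\|\Delta_{-1}Y\|_\infty\le C_0$, because $b\cdot\na v=\pa_i(b_iv)$.

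At time zero we have $|b_0(x)|\le C_0\min(1,\delta+|x-a|)$, and so
\begin{align*}
|Y(0,x+\xi)-Y(0,x)|&\le C_0\big(\min(1,|\xi|)+|b_0(x)|\,|\xi|^\gamma\big)\\
&\le C_0|\xi|^\gamma\big(|\xi|+\delta+|x-a|\big)^\theta .
\end{align*}
As $h_k$ has mean zero, it follows that $\|Y(0)\|_{\gamma,\theta}\le C_0$. Proposition \ref{losing} with $\sigma=\gamma$ now gives $\|Y(t)\|_{\gamma-\ep,\theta}\le C_0$. By \eqref{emb} and \eqref{hold} the same bound holds for $\na\pi$, hence for $b\cdot\na v$. Summing the dyadic blocks at $x(t)$, and using Lemma \ref{incr}, we obtain
\begin{gather}
|(b\cdot\na v)(t,x(t))|\le C_0,\label{tan0}\\
\big|(b\cdot\na v)(t,x(t)+\xi)-(b\cdot\na v)(t,x(t))\big|\le C_0|\xi|^{\gamma-\ep}(|\xi|+\delta)^\theta .\label{tan1}
\end{gather}

\medskip
{\bf Step 4.} Affine approximation where the magnetic field is small.

We prove that there is $\rho_0\in(0,1)$, independent of $a$, with the following property. If $0<\rho\le\rho_0$ and
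\begin{equation}\label{small}
|b(t,x(t))|\le\rho\qquad\text{for }0\le t<T_1,
\end{equation}
where $T_1\le T$, then for $z\in\{v,w\}$, $t<T_1$ and $|\xi|\le\rho$,
\begin{equation}\label{lip}
|z(t,x(t)+\xi)-z(t,x(t))|\le C_0\big(|\xi|+\rho^{1+\alpha/4}\big).
\end{equation}

In this step we work in the frame moving with $x(t)$. That is, we replace $z\in\{v,w\}$ by $z(t,x(t)+x)-\dot x(t)$, and $\pi$ by $\pi(t,x(t)+x)+\ddot x(t)\cdot x$. Equations \eqref{els} are unchanged, and now $w(t,0)=0$. The bounds \eqref{zyg}, and the bounds for $v,w$ in \eqref{hold}, still hold.

\smallskip
{\it (a) The weighted energy.} Let
\[
\jx=(\rho^2+|x|^2)^{1/2},\qquad m=\jx^{-4-2\alpha},\qquad \phi=c_\alpha\rho^{2\alpha}\jx^{-2-2\alpha},
\]
where $c_\alpha$ is chosen so that $\int\phi=1$. Denote by $L_z$ the orthogonal projection of $z$ in $L^2(m\,dx)$ onto the affine vector fields. Since $m$ is radial and $\na\phi$ is a constant multiple of $mx$, we have
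\begin{equation}\label{proj}
L_z(x)=\frac{\int mz}{\int m}+A_zx,\qquad A_z=-\int z\otimes\na\phi=\int\phi\,\na z .
\end{equation}
In particular $\tr A_z=0$, so $\tilde z=z-L_z$ is divergence free. We use the same notation for $u=(v+w)/2$ and $b=(v-w)/2$. Define
\[
E(t)=\int m\big(|\tilde v|^2+|\tilde w|^2\big)dx .
\]
At time zero, $v$ and $w$ differ from their Taylor polynomials of degree one by at most $C_0\min(|x|^{1+\gamma},|x|)$. As $0<\alpha<\gamma$, it follows that
\begin{equation}\label{E0}
E(0)+|A_v(0)|+|A_w(0)|\le C_0 .
\end{equation}

For $R\ge\rho$ and $z\in\{v,w\}$ we have $\|\tilde z\|_{L^2(B_R)}\le CR^{2+\alpha}E^{1/2}$. The choice $R=1$, together with $\|z\|_\infty\le C_0$, gives
\begin{equation}\label{Acrude}
|A_z|\le C_0(1+E^{1/2}).
\end{equation}
For $x\in B_\rho$ we compare $\tilde z(x)$ with the mean of $\tilde z$ on the ball with centre $x$ and radius $r=\rho^{1+\alpha/2}$. By \eqref{hold} and \eqref{Acrude},
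\begin{equation}\label{sup}
\|\tilde z\|_{L^\infty(B_\rho)}\le C_0(1+E^{1/2})\big(r^{1-6\ep}+r^{-1}\rho^{2+\alpha}\big)\le C_0(1+E^{1/2})\rho^{1+\alpha/4},
\end{equation}
where we used $9\ep\le\alpha/4$. Thus \eqref{lip} follows once we know that $E\le C_0$ on $[0,T_1)$.

We prove this by a continuity argument. In parts (b)--(d) we work on an interval $[0,T_2)\subset[0,T_1)$ on which
\begin{equation}\label{boot}
E\le\rho^{-\alpha/4}.
\end{equation}

\smallskip
{\it (b) Size of the coefficients.} We first show that
\begin{equation}\label{wlog}
|w(x)|\le Cf\log(e+E)\,\jx\qquad(x\in\R^2).
\end{equation}
For $k\ge0$ with $2^{-k}\ge\rho$, let $W_k=\na S_kw(0)$. The Cauchy--Schwarz inequality gives
\[
|W_k-A_w|=|\na S_k\tilde w(0)|\le C2^{-k\alpha}E^{1/2}.
\]
Let $k_0$ be the least integer with $2^{k_0\alpha}\ge e+E$. If $k\le k_0$, then $|W_k|\le Cf(k_0+2)$ by \eqref{zyg}. If $k>k_0$, then $|W_k-W_{k_0}|\le C$. In both cases $|W_k|\le Cf\log(e+E)$. When $\jx\le1$, choose $k$ with $2^{-k-1}<\jx\le2^{-k}$. Then \eqref{zyg} and Taylor's formula yield
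\[
|w(x)|=|w(x)-w(0)|\le|W_k||x|+Cf2^{-k},
\]
which proves \eqref{wlog}. When $\jx>1$, we simply use $\|w\|_\infty\le Cf$.

From \eqref{proj} and \eqref{wlog} we infer
\begin{equation}\label{Aw}
\rho^{-1}|L_w(0)|+|A_w|\le Cf\log(e+E).
\end{equation}
Moreover, \eqref{small}, \eqref{sup} and \eqref{boot} give $|L_b(0)|\le\rho+C_0\rho^{1+\alpha/8}\le2\rho$ if $\rho_0$ is small. Put
\[
\Lambda=f\log(e+E)+|A_b| .
\]
Since $L_v=L_w+2L_b$, we have shown that
\begin{equation}\label{coef}
|A_v|+|A_w|\le C\Lambda,\qquad |w|+|\tilde w|+|L_v|\le C\Lambda\jx .
\end{equation}
Consequently the tensor
\[
G=w\otimes v-L_w\otimes L_v=w\otimes\tilde v+\tilde w\otimes L_v
\]
satisfies
\begin{equation}\label{G}
|G|\le C\Lambda\jx\big(|\tilde v|+|\tilde w|\big).
\end{equation}

\smallskip
{\it (c) The energy inequality.} The distribution $\Delta\pi+\pa_i\pa_lG_{il}$ is constant in $x$, and $\pi$ grows at most linearly. By Proposition \ref{press} and \eqref{G}, there is a polynomial $P$ of degree at most two such that
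\begin{equation}\label{pP}
\int m\,\jx^{-2}|\pi-P|^2\le C\Lambda^2E .
\end{equation}
The equation for $v$ can be written as
\[
\pa_t\tilde v+w\cdot\na\tilde v+A_v\tilde w+\na(\pi-P)=-\pa_tL_v-A_vL_w-\na P .
\]
The right-hand side is affine in $x$, hence orthogonal to $\tilde v$ in $L^2(m\,dx)$. The same is true with $v$ and $w$ exchanged. Integrating by parts, we find
\begin{align*}
\frac{dE}{dt}={}&\int(w\cdot\na m)|\tilde v|^2+\int(v\cdot\na m)|\tilde w|^2
-2\int m\big(\tilde v\cdot A_v\tilde w+\tilde w\cdot A_w\tilde v\big)\\
&+2\int(\pi-P)(\tilde v+\tilde w)\cdot\na m .
\end{align*}
The boundary terms on $|x|=R$ are $O(R^{-2\alpha})$ and vanish in the limit. We have $|\na m|\le Cm/\jx$. The first and third integrals are therefore bounded by $C\Lambda E$ thanks to \eqref{coef}, and so is the fourth, thanks to \eqref{pP}. In the second integral we put the pointwise bound on $\tilde w$ rather than on $\tilde v$:
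\[
|v||\tilde w|^2\le|L_v||\tilde w|^2+|\tilde w|\cdot|\tilde v||\tilde w|\le C\Lambda\jx\big(|\tilde v|^2+|\tilde w|^2\big).
\]
We conclude that
\begin{equation}\label{dE}
\frac{dE}{dt}\le C\Lambda E .
\end{equation}

\smallskip
{\it (d) The matrix $A_b$.} At an exact zero of $b$, the vorticity and the eigenvalues of $\na b$ are constant in time. This is a classical observation, compare \cite{Kla}, and we need an approximate form of it. Differentiating \eqref{proj} and using \eqref{els}, we get
\[
\dot A_v=-A_vA_w-H+\mathcal R_v,\qquad \dot A_w=-A_wA_v-H+\mathcal R_w,
\]
where $H=\int\phi\,\na^2\pi$ is symmetric and
\[
|\mathcal R_v|+|\mathcal R_w|\le C\int|\na^2\phi||G|
\le C\Lambda\rho^{2\alpha}\Big(\int m\jx^2\Big)^{1/2}E^{1/2}\le C\Lambda\rho^\alpha E^{1/2}.
\]
By \eqref{Acrude} and \eqref{boot} we have $|A_b|\le C_0\rho^{-\alpha/8}$ and $\Lambda\le C_0f\rho^{-\alpha/8}$. So the remainders are at most $C_0f\rho^{3\alpha/4}$. Taking the half sum and the half difference of the two equations, we obtain
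\begin{align*}
\dot A_u&=-\tfrac12(A_vA_w+A_wA_v)-H+\tfrac12(\mathcal R_v+\mathcal R_w),\\
\dot A_b&=A_wA_b-A_bA_w+\tfrac12(\mathcal R_v-\mathcal R_w).
\end{align*}
The matrix $A_vA_w+A_wA_v$ is a multiple of the identity, and $\tr\big(A_b(A_wA_b-A_bA_w)\big)=0$. Hence
\[
\Big|\frac d{dt}\rot A_u\Big|+\Big|\frac d{dt}\tr A_b^2\Big|\le C_0f\rho^{3\alpha/4}(1+|A_b|)\le C_0f .
\]
In view of \eqref{E0}, this gives $|\rot A_u|+|\tr A_b^2|\le C_0$. Every traceless $2\times2$ matrix satisfies $|M|^2=(\rot M)^2+\tr M^2$, and $\rot A_b=\rot A_u-\rot A_w$. Therefore, by \eqref{Aw},
\[
|A_b|\le C_0+C|A_w|\le C_0f\log(e+E).
\]
Now \eqref{dE} becomes $\dot E\le C_0fE\log(e+E)$. With \eqref{E0}, this yields $E\le C_0$ on $[0,T_2)$, where $C_0$ does not depend on $\rho$ or $T_2$.

If $\rho_0$ is small enough, \eqref{boot} holds strictly at $t=0$ and is strictly improved by the bound just obtained. By continuity $E\le C_0$ on all of $[0,T_1)$, and \eqref{lip} is proved.

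\medskip
{\bf Step 5.} Bounds relative to $|b|$.

We show that for every $a$ with $\delta=|b_0(a)|>0$ and every $t<T$,
\begin{equation}\label{rel}
c_0\delta\le|b(t,x(t))|\le C_0\delta,\qquad |(b\cdot\na v)(t,x(t))|\le C_0\delta .
\end{equation}
For this we follow a chord of the field line through $x(t)$. By \eqref{flows},
\[
\Gamma(t,\tau):=X_t(\Phi^0_\tau(a))-x(t)=\Phi^t_\tau(x(t))-x(t),
\]
so that
\begin{equation}\label{chord}
\pa_t\Gamma=w(t,x(t)+\Gamma)-w(t,x(t)),\qquad \pa_\tau\Gamma=b(t,x(t)+\Gamma).
\end{equation}
Since $b_0$ is Lipschitz,
\begin{equation}\label{chord0}
|\Gamma(0,\tau)-\tau b_0(a)|\le C_0\tau^2\delta\qquad(0\le\tau\le1).
\end{equation}

\smallskip
{\it The case $\delta\le\delta_0$.} Here $\delta_0$ is a small constant, independent of $a$. Put
\[
\rho=\delta^{1-\kappa},\qquad \ell=\delta^\kappa .
\]
Then $\rho\le\rho_0$, and $\rho^{1+\alpha/4}\le\delta^{1+2\kappa}=\ell^2\delta$ by \eqref{par}. Let $[0,T_1)\subset[0,T)$ be the largest interval on which \eqref{small} holds. It is not empty, since $\delta<\rho$. For $t<T_1$, and as long as $|\Gamma|\le\rho$, \eqref{lip} and \eqref{chord} give
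\[
|\pa_t\Gamma|\le C_0\big(|\Gamma|+\ell^2\delta\big).
\]
By Gronwall's lemma and \eqref{chord0}, if $\delta_0$ is small,
\begin{equation}\label{Gam}
\sup_{0\le\tau\le\ell}|\Gamma(t,\tau)|\le C_0\ell\delta<\rho,\qquad |\Gamma(t,\ell)|\ge c_0\ell\delta\qquad(t<T_1).
\end{equation}
Next we integrate the second equation of \eqref{chord} and use \eqref{hold}:
\[
|\Gamma(t,\ell)-\ell\,b(t,x(t))|\le C_0\ell(\ell\delta)^{1-6\ep}\le C_0\,\ell\delta\cdot\delta^{\kappa/2}.
\]
Comparing with \eqref{Gam}, we obtain $c_0\delta\le|b(t,x(t))|\le C_0\delta$. For small $\delta_0$ the upper bound is less than $\rho/2$. Hence $T_1=T$.

It remains to estimate $b\cdot\na v$. We have
\[
v(t,x(t)+\Gamma(t,\ell))-v(t,x(t))=\int_0^\ell(b\cdot\na v)(t,x(t)+\Gamma(t,\tau))\,d\tau .
\]
The left-hand side is bounded by $C_0\ell\delta$, by \eqref{lip} and \eqref{Gam}. By \eqref{tan1}, the integrand differs from its value at $\tau=0$ by at most
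\[
C_0(\ell\delta)^{\gamma-\ep}\delta^\theta=C_0\,\delta^{1-11\ep+\kappa(\gamma-\ep)}\le C_0\delta,
\]
because $\kappa\gamma=12\ep$. This proves \eqref{rel} in the present case.

\smallskip
{\it The case $\delta>\delta_0$.} Now $\delta_0$ is fixed, and $\delta_0<\delta\le C_0$. The upper bounds in \eqref{rel} follow from \eqref{hold} and \eqref{tan0}. For the lower bound, let $\beta=|b(t,x(t))|$ and $d(\tau)=\max_{0\le\tau'\le\tau}|\Gamma(t,\tau')|$. Since $\|b(t)\|_{\cC^{1/2}}\le C_0$, \eqref{chord} gives $d\le\tau\beta+C_0\tau d^{1/2}$, whence
\[
d(\tau)\le2\tau\beta+C_0\tau^2 .
\]
On the other hand, for small $\tau$, \eqref{chord0} and the bound \eqref{XH} for $X_t^{-1}$ show that $d(\tau)\ge c_0(\tau\delta_0)^{4/3}$. We fix $\tau$, independently of $a$ and $t$, so small that $C_0\tau^2\le\frac12c_0(\tau\delta_0)^{4/3}$. Then $\beta$ is bounded below by a positive constant, and \eqref{rel} is proved.

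\medskip
{\bf Step 6.} The Lipschitz bound.

At a point where $b\ne0$, write the two gradients in the positively oriented orthonormal basis whose first vector is $b/|b|$:
\[
\na v=\begin{pmatrix}p_1&p_3\\ p_2&-p_1\end{pmatrix},\qquad
\na w=\begin{pmatrix}q_1&q_3\\ q_2&-q_1\end{pmatrix}.
\]
Then $p_1^2+p_2^2=|b\cdot\na v|^2/|b|^2$. As $\rot$ is invariant under rotations of the basis, $\omega^+=p_2-p_3$. From \eqref{vort} and \eqref{ind} we compute
\[
D_w\omega^+=q_1\omega^+-2p_2q_1+p_1(q_2+q_3),\qquad D_w|b|=q_1|b| .
\]
The term $q_1\omega^+$ cancels in the equation for the quotient:
\[
D_w\frac{\omega^+}{|b|}=\frac{p_1(q_2+q_3)-2p_2q_1}{|b|}.
\]
This proves \eqref{frame}. Let $V(t)=\int_0^t\|\na w\|_\infty dt'$. We integrate along $x(t)=X_t(a)$ and use \eqref{rel}, which says that $p_1,p_2$ are bounded and that $|b|$ stays comparable to its initial value. The result is
\[
|\omega^+(t,x(t))|+|\na v(t,x(t))|\le C_0\big(1+V(t)\big).
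\]
By the frozen-in law, every point where $b(t)\ne0$ has the form $X_t(a)$ with $b_0(a)\ne0$. Almost everywhere on the set $\{b(t)=0\}$ we have $\na b=0$, that is, $\na v=\na w$. Therefore
\begin{equation}\label{final}
\|\na v(t)\|_\infty\le\|\na w(t)\|_\infty+C_0\big(1+V(t)\big).
\end{equation}
Inserting \eqref{final} into \eqref{std}, we get $\log\mathcal N(t)\le C_0(1+V(t))$. By \eqref{zyg}, $\|\na w\|_\infty\le Cf(k+2)+C2^{-k\gamma}\mathcal N$ for every $k\ge0$. Choosing $2^{k\gamma}$ comparable to $\mathcal N$, we arrive at
\[
V'(t)\le Cf(t)\log\mathcal N(t)\le C_0f(t)\big(1+V(t)\big).
\]
Since $f$ is integrable, $V$ is bounded on $[0,T)$. By \eqref{final}, the integral in \eqref{std} is then bounded. This proves part (i).

\medskip
{\bf Blow-up criterion.} By interpolation, the solution given by Proposition \ref{lwp} belongs to $C([0,T^*);L^2\cap C^{1,\gamma})$ for $0<\gamma<\min(1,s-1)$. Suppose that $T^*<\infty$ and that one of the two integrals in (ii) is finite. Then $\na u$ and $\na b$ are bounded on $[0,T^*)\times\R^2$ by part (i). Proposition \ref{lwp} extends the solution beyond $T^*$, which is a contradiction. The proof of Theorem \ref{main} is complete. \qed

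\section{Appendix}

\noindent{\it Proof of Proposition \ref{losing}.} As in \cite{CMZ}, we integrate every dyadic block along the flow of the full field $w$. For $k\ge0$,
\begin{equation}\label{block}
D_w\Delta_k\curl z=\Delta_kg+R_k,\qquad R_k=w\cdot\na\Delta_k\curl z-\Delta_k\curl(w\cdot\na z).
\end{equation}
Let $K_k$ be the vector-valued convolution kernel of $\Delta_k\curl$. It satisfies $|\na K_k(\xi)|\le C2^{4k}(1+2^k|\xi|)^{-10}$. Since $\dv w=0$, and since $R_k$ vanishes when $z$ is constant,
\begin{equation}\label{comm}
R_k(x)=\int\big(w_i(x)-w_i(x-\xi)\big)\,\pa_iK_k(\xi)\cdot\big(z(x-\xi)-z(x)\big)\,d\xi .
\end{equation}

Let $\lambda$ be a large constant, to be chosen in terms of $\ep$ only, and take $\eta=\ep/\lambda$. Put
\[
\sigma(t)=\sigma-\lambda\int_0^tf\,dt'\in[\sigma-\ep,\sigma],\qquad
e_k(t,x)=2^{(k+2)(\sigma(t)-1)}\mu_k^{-\theta}\,|\Delta_k\curl z|,
\]
and let $M(t)$ be the supremum of $e_k(t',x)$ over $t'\le t$, $k\ge0$ and $x\in\R^2$. It is finite for $t<T$, because $z\in C([0,T);\cC^\sigma)$ and $\mu_k\ge\delta$. Moreover $M(0)\le CN$.

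For $k\ge0$, the field $2^k\Delta_kz$ is obtained from $\Delta_k\curl z$ and $\Delta_k\dv z$ by convolution with Schwartz kernels rescaled to length $2^{-k}$. With \eqref{emb}, this gives
\begin{equation}\label{zM}
\|z(t)\|_{\sigma(t),\theta}\le C\big(N+M(t)\big).
\end{equation}
By Lemma \ref{incr} and \eqref{ll},
\begin{align*}
|z(x-\xi)-z(x)|&\le C(N+M)\,2^{-k\sigma(t)}\mu_k(x)^\theta\,(1+2^k|\xi|),\\
|w(x-\xi)-w(x)|&\le Cf(k+2)\,2^{-k}(1+2^k|\xi|).
\end{align*}
We insert these bounds into \eqref{comm} and use the assumption on $g$:
\[
|R_k|+|\Delta_kg|\le Cf(k+2)(N+M)\,2^{k(1-\sigma(t))}\mu_k^\theta .
\]
Since the centre of the weight moves with $w$, \eqref{ll} also gives
\[
|D_w\mu_k|\le|w(t,x)-w(t,x(t))|\le Cf(k+2)\mu_k .
\]
Hence, along each trajectory of $w$, \eqref{block} implies
\[
\frac d{dt}e_k\le(k+2)f\,\big[-(\lambda\log2-C)\,e_k+C(N+M)\big],
\]
where $C$ depends only on $\ep$. As $M$ is nondecreasing, integration of this inequality gives
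\[
M(t)\le M(0)+\frac{C}{\lambda\log2-C}\big(N+M(t)\big).
\]
We choose $\lambda$ so that the fraction lies in $(0,\frac12]$. Then $M(t)\le CN$, and the proposition follows from \eqref{zM}. \qed

\noindent{\it Proof of Proposition \ref{press}.} By scaling we may take $\rho=1$. Let $\Omega_0=B_1$ and $\Omega_n=B_{2^n}\setminus B_{2^{n-1}}$ for $n\ge1$. Put $g_n=2^{-n}\|G\|_{L^2(\Omega_n)}$. The weighted norm of $G$ is comparable to the $\ell^2$ norm of the sequence $2^{-(2+\alpha)n}g_n$. Define
\[
\Pi_n=(-\Delta)^{-1}\pa_i\pa_l\big(\mathbf 1_{\Omega_n}G_{il}\big),\qquad\text{so that}\quad\|\Pi_n\|_2\le C2^ng_n .
\]
For $n\ge1$ the function $\Pi_n$ is harmonic in $B_{2^{n-1}}$. Thus $|\na^r\Pi_n|\le C2^{-rn}g_n$ on $B_{2^{n-2}}$ for $0\le r\le3$. Let $P_n$ be its Taylor polynomial of degree two at the origin, which is harmonic, and let $P_0=0$. Using Taylor's formula when $k\le n-2$, and estimating $\Pi_n$ and $P_n$ separately when $k\ge n-1$, we get
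\[
2^{-k}\|\Pi_n-P_n\|_{L^2(\Omega_k)}\le Cg_n\min\big(2^{3(k-n)},2^{2(k-n)}\big).
\]
Since $0<\alpha<1$, the sequence $2^{-(2+\alpha)k}\min(2^{3k},2^{2k})$ is summable over $k\in\mathbf Z$. By Young's inequality, the series $\Pi'=\sum_n(\Pi_n-P_n)$ converges in $L^2(\jx^{-6-2\alpha}dx)$, and its norm is at most a constant times that of $G$.

We have $\Delta\Pi'=-\pa_i\pa_lG_{il}$. So $\Pi-\Pi'$ is a tempered distribution with constant Laplacian, hence a polynomial. It belongs to $L^2(\jx^{-6-2\alpha}dx)$, and therefore its degree is less than $2+\alpha$. We take $P=\Pi-\Pi'$. \qed

\end{document}
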